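# A short proof of the Brown–Carter–Low–Zhang equivalence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brown, Carter, Low and Zhang constructed an invertible randomized map from a Poisson process to approximate Gaussian white noise, and bounded its Hellinger error under critical Besov smoothness. We give a short, elementary proof of their bound for the same map. The proof gives the bound for relative entropy, with explicit constants. Tusnády's inequality is replaced by a one-sided estimate of a single expectation, which follows from a discrete minimum principle.

## 1. The theorem

Let $f\ge\varepsilon>0$ be a probability density on $[0,1]$. We compare a Poisson process of intensity $nf$ with the white noise model
$$dZ^*(x)=\sqrt{f(x)}\,dx+\frac{dB(x)}{2\sqrt n}.$$

The letters $I,J$ denote half-open dyadic subintervals of $[0,1)$. An interval has *level* $k$ if its length is $2^{-k}$. Write $I^-,I^+$ for the left and right halves of $I$, and $N_I$ for the number of Poisson points in $I$. Put
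$$\chi_I=|I|^{-1/2}1_I,\qquad \phi_I=|I|^{-1/2}(1_{I^-}-1_{I^+}),\qquad \theta_I=\int f\phi_I,$$
$$S_2(k)=\sum_{|I|\le2^{-k}}\frac{\theta_I^2}{|I|},\qquad S_4(k)=\sum_{|I|\le2^{-k}}\frac{\theta_I^4}{|I|^3}.$$
In the notation of [2], $S_p(k)$ is the Besov tail $\|f-\bar f_k\|_{1/2,p,p}^p$.

Let $\varphi$ be the standard normal density and $Q=\Phi^{-1}$ the normal quantile function. All variables named $U$ are uniform on $[-\frac12,\frac12)$ and independent of everything else. Let $F_m$ be the distribution function of $\mathrm{Bin}(m,\frac12)+U$.

Fix integers $k_1>k_0\ge0$. For $I$ of level $k_0$, define the *coarse coordinates*
$$Y_I=2\,\mathrm{sgn}(N_I+U_I)\sqrt{|N_I+U_I|},\qquad Y_I^*=2\sqrt n\int\chi_I\,dZ^*.$$
For $I$ of levels $k_0,\dots,k_1-2$, define the *detail coordinates*
$$Z_I=Q\big(F_{N_I}(N_{I^-}+U_{I^-})\big),\qquad Z_I^*=2\sqrt n\int\phi_I\,dZ^*.$$
Let $W$ collect the $Y_I$ and $Z_I$, and let $W^*$ collect the $Y_I^*$ and $Z_I^*$. These are the vectors $\mathbf W_{[k_0,k_1)}$ and $\mathbf W^\star_{[k_0,k_1)}$ of [2], after a common rescaling of coordinates and removal of duplicates.

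Write $\mathrm{KL}$ for relative entropy and $H^2=\int(\sqrt p-\sqrt q)^2$ for squared Hellinger distance. We apply both to random variables as well as to laws.

**Theorem.** For all $n\ge1$ and $k_1>k_0\ge0$,
$$H^2(W,W^*)\le \mathrm{KL}(W\|W^*)\le\frac{38}{\varepsilon}\,\frac{4^{k_0}}n+\frac2{\varepsilon^2}\,S_2(k_0)+\frac5{\varepsilon^3}\,\frac n{4^{k_0}}\,S_4(k_0).\tag{1}$$

### Previous results

Nussbaum [7] proved that density estimation and white noise are asymptotically equivalent over Hölder balls of exponent above $1/2$, for densities bounded away from zero. His proof uses a Hungarian coupling.

The Hellinger bound in (1), with unspecified universal constants, is the main theorem (Theorem 3) of Brown, Carter, Low and Zhang [2]. It gives constructive equivalence at the critical smoothness $1/2$. Its proof rests on a Poisson local limit expansion and on a binomial approximation derived from Carter and Pollard's refinement of Tusnády's inequality [4].

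Related results include Carter's multinomial approximation [3], which loses a logarithmic factor here, and Ouimet's comparison of one Poisson variable with a Gaussian by a local expansion [8]. Ray and Schmidt-Hieber [9] combine a related Haar coupling with localization to obtain sharp rates over Hölder classes containing small densities. Low and Zhou [6] improve the passage between fixed and Poisson sample sizes. I know of no earlier proof of Theorem 3 of [2] that is simpler than the original.

### What is new

The map and the deterministic comparison of means come from [2]. The probabilistic analysis is new, as are the relative entropy bound and the explicit constants.

The proof in [2] controls the square of a log-likelihood ratio, using two-sided pointwise estimates of the quantile coupling that extend into the tails. Relative entropy involves only the mean of that ratio. For a detail coordinate, every term of this mean is explicit except $EZ_I$, and we need to bound $EZ_I$ from one side only. Lemma 1 does this without approximating any binomial probability. Relative entropy also reduces the Poisson expansion to a moment calculation, and its chain rule combines the coordinates exactly.

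No lemma of [2] and no coupling or limit theorem is used. Beyond calculus, the proof of (1) uses $H^2\le\mathrm{KL}$, the entropy chain rule, Parseval's identity, basic facts about Poisson processes, and $j!\ge\sqrt{2\pi j}\,(j/e)^j$. Section 5 derives the equivalence theorems (Theorems 1 and 2) of [2].

## 2. The detail coordinates

For an integer $m\ge0$ and $|t|<1$, let $P_{m,t}$ be the law of
$$Z=Q(F_m(X+U)),\qquad X\sim\mathrm{Bin}\big(m,\tfrac{1+t}2\big).$$
Put
$$p_j=\binom mj2^{-m},\qquad u_j=\sum_{i\le j}p_i,\qquad L_j=(1+t)^j(1-t)^{m-j}.$$
Then $P(X=j)=p_jL_j$. Given $X=j$, the variable $F_m(X+U)$ is uniform on $(u_{j-1},u_j)$, an interval of length $p_j$. Hence
$$\frac{dP_{m,t}}{dN(0,1)}(Z)=L_X.\tag{2}$$

**Lemma 1.** $\displaystyle t\,EZ\ge \frac{mt^2}{\sqrt{m+1}}$.

*Proof.* Put $\sigma=\sqrt{m+1}$ and
$$z_j=E[Z\mid X=j]=\frac1{p_j}\int_{u_{j-1}}^{u_j}Q,\qquad D_j=\sum_{i>j}p_i\big(\sigma z_i-(2i-m)\big).$$
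We have $D_{-1}=D_m=0$, so summation by parts gives
$$\sigma EZ-mt=\sum_{j=0}^mL_j(D_{j-1}-D_j)=\sum_{j=0}^{m-1}(L_{j+1}-L_j)D_j.$$
Each difference $L_{j+1}-L_j$ has the sign of $t$. It therefore suffices to show that all $D_j\ge0$.

Suppose instead that $D$ has a negative minimum at $j$, where $0\le j<m$. The inequalities $D_{j-1}\ge D_j$ and $D_{j+1}\ge D_j$ say that $\sigma z_j\ge2j-m$ and $\sigma z_{j+1}\le2j+2-m$. Thus
$$z_{j+1}-z_j\le2/\sigma.\tag{3}$$

Let $\psi=\varphi\circ Q$. Then $Q'=1/\psi$ and $\psi'=-Q$, so $\psi$ is concave and $\int_u^1Q=\psi(u)$. Abbreviate $u=u_j$, $p=p_j$, $q=p_{j+1}$. The identity $(m-i)p_i=(i+1)p_{i+1}$ gives, by telescoping,
$$K:=\sum_{i>j}(2i-m)p_i=(j+1)q=(m-j)p.$$
Consequently
$$D_j=\sigma\psi(u)-K,\qquad \frac1p+\frac1q=\frac{\sigma^2}K.$$

For $0\le v<1$ let $g(v)=Q(u+qv)-Q(u-pv)$. Then $g(0)=0$ and $\int_0^1g=z_{j+1}-z_j$. Using $1/x+1/y\ge4/(x+y)$ and then the concavity of $\psi$, we get
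$$
\begin{aligned}
g'(v)=\frac q{\psi(u+qv)}+\frac p{\psi(u-pv)}
&\ge\frac4{\psi(u+qv)/q+\psi(u-pv)/p}\\
&\ge\frac4{(1/p+1/q)\,\psi(u)}=\frac{4K}{\sigma^2\psi(u)}>\frac4\sigma .
\end{aligned}
$$
The last step uses $D_j<0$. Hence $\int_0^1g>2/\sigma$, contradicting (3). ∎

*Remark.* The inequalities $D_j\ge0$ say that a sum of $m$ independent random signs is dominated by $N(0,m+1)$ in the convex order. The function $\psi$ is the Gaussian isoperimetric function, as in Bobkov [1]. The formula for $K$ is de Moivre's identity, a form of the binomial Stein identity. Stein identities were used for strong approximation, in a different way, by Chatterjee [5].

**Lemma 2.** If $M$ is Poisson with mean $\lambda>0$, then
$$E\,\mathrm{KL}\big(P_{M,t}\,\|\,N(\sqrt\lambda\,t,1)\big)\le t^2+\lambda t^4/5.$$

*Proof.* For fixed $m$ we have $E\log L_X=m\kappa(t)$, where
$$\kappa(t)=\tfrac{1+t}2\log(1+t)+\tfrac{1-t}2\log(1-t)=\sum_{i\ge1}\frac{t^{2i}}{2i(2i-1)}\le\frac{t^2}2+\frac{t^4}5.$$
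Here we used that the coefficients with $i\ge2$ sum to $\log2-\frac12<\frac15$. By (2) and Lemma 1,
$$
\begin{aligned}
\mathrm{KL}\big(P_{m,t}\,\|\,N(\sqrt\lambda\,t,1)\big)
&=m\kappa(t)-\sqrt\lambda\,t\,EZ+\frac{\lambda t^2}2\\
&\le t^2\Big(\frac{m+\lambda}2-\frac{m\sqrt\lambda}{\sqrt{m+1}}\Big)+\frac{mt^4}5.
\end{aligned}
$$
Now average over $m=M$. The identity $E[Mh(M)]=\lambda Eh(M+1)$ and Jensen's inequality give
$$E\frac{M\sqrt\lambda}{\sqrt{M+1}}=\lambda^{3/2}E(M+2)^{-1/2}\ge\lambda(1+2/\lambda)^{-1/2}\ge\lambda-1,$$
which proves the lemma. ∎

## 3. The coarse coordinates

**Lemma 3.** Let $N$ be Poisson with mean $\lambda>0$, let $X=N+U$, and let $Y=2\,\mathrm{sgn}(X)\sqrt{|X|}$. Then
$$\mathrm{KL}\big(Y\,\|\,N(2\sqrt\lambda,1)\big)\le19/\lambda.$$

*Proof.* Put $w_j=e^{-\lambda}\lambda^j/j!$. The density of $Y$, evaluated at $Y$, is $w_N\sqrt{|X|}$. The relative entropy is therefore $A_1+A_2$, where
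$$A_1=E\log\big(w_N\sqrt{2\pi|X|}\big),\qquad A_2=\tfrac12E(Y-2\sqrt\lambda)^2.$$

*The term $A_1$.* For $j\ge1$, the bounds $E\log(j+U)\le\log j$ and $j!\ge\sqrt{2\pi j}\,(j/e)^j$ give
$$E\log\big(w_j\sqrt{2\pi|j+U|}\big)\le j-\lambda-j\log(j/\lambda).$$
For $j=0$ the same holds after adding $\frac12E\log(2\pi|U|)=\frac12(\log\pi-1)<0.08$ to the right side.

By Taylor's theorem, $x\log x\ge(x-1)+\frac12(x-1)^2-\frac16(x-1)^3$ for $x\ge0$. Apply this at $x=N/\lambda$. The second and third central moments of $N$ both equal $\lambda$, so
$$A_1\le-\frac12+\frac1{6\lambda}+0.08\,e^{-\lambda}\le-\frac12+\frac1\lambda.$$

*The term $A_2$.* It remains to show $A_2\le\frac12+18/\lambda$. For $\lambda<1$ this follows from $A_2\le EY^2+4\lambda\le8\lambda+1$.

For $\lambda\ge1$, put $r=Y/(2\sqrt\lambda)$ and $d=r|r|-1=(X-\lambda)/\lambda$. Then
$$(r-1)^2\le d^2/4-d^3/8+2d^4.$$
Indeed, for $r\ge0$,
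$$(r-1)^2-\frac{d^2}4+\frac{d^3}8=\frac{(r-1)^4(r^2+4r+5)}8\le\frac58d^4.$$
For $r<0$ we have $d<-1$ and $(r-1)^2\le2|d|\le2d^4$.

The second, third and fourth moments of $X-\lambda$ are $\lambda+\frac1{12}$, $\lambda$ and $3\lambda^2+\frac32\lambda+\frac1{80}$. Thus
$$A_2=2\lambda E(r-1)^2\le\frac12+\frac1{24\lambda}-\frac1{4\lambda}+\frac{12}\lambda+\frac6{\lambda^2}+\frac1{20\lambda^3}\le\frac12+\frac{18}\lambda.\qquad∎$$

## 4. Proof of the theorem

We may assume $S_2(k_0)<\infty$, so that $f\in L^2$. Put
$$f_I=\frac1{|I|}\int_If,\qquad\lambda_I=n|I|f_I,\qquad t_I=\frac{\theta_I}{|I|^{1/2}f_I},$$
$$V_I=\int_I(f-f_I)^2=\sum_{J\subseteq I}\theta_J^2,\qquad R_I=\frac{nV_I^2}{\varepsilon^3|I|},\qquad R=\sum_{|I|\le2^{-k_0}}R_I.$$
Since $f_I\ge\varepsilon$ and $\theta_I^2\le V_I$, we have
$$\lambda_I\ge n\varepsilon|I|,\qquad t_I^2\le\frac{\theta_I^2}{\varepsilon^2|I|},\qquad\lambda_It_I^4\le R_I.$$

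Write $\gamma_c$ for the Gaussian law with mean vector $c$ and identity covariance. The functions $\chi_I,\phi_I$ defining $W^*$ are orthonormal, so $W^*\sim\gamma_b$ with $b=EW^*$. Let $a$ be the vector with coarse coordinates $2\sqrt{\lambda_I}$ and detail coordinates $\sqrt{\lambda_I}\,t_I$.

**Step 1: the chain rule.** List the coarse coordinates first, then the detail coordinates level by level. The coarse coordinates are independent.

The coordinates preceding $Z_I$ determine $N_I$, by inverting the defining maps and rounding. They are themselves functions of $N_I$, of the Poisson process outside $I$, and of uniforms other than $U_{I^-}$. Given these coordinates, $N_{I^-}$ is therefore $\mathrm{Bin}(N_I,(1+t_I)/2)$, and $Z_I$ has law $P_{N_I,t_I}$. The chain rule and Lemmas 2 and 3 give
$$\mathrm{KL}(W\|\gamma_a)\le\frac{19}\varepsilon\frac{4^{k_0}}n+\frac{S_2(k_0)}{\varepsilon^2}+\frac R5.\tag{4}$$

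**Step 2: moving the mean.** With $\mu=EW$, we have $\mathrm{KL}(W\|\gamma_c)=\mathrm{KL}(W\|\gamma_\mu)+\frac12|c-\mu|^2$ for every $c$. Since $\frac12|b-\mu|^2\le|a-\mu|^2+|a-b|^2$, it follows that
$$\mathrm{KL}(W\|\gamma_b)\le2\,\mathrm{KL}(W\|\gamma_a)+|a-b|^2.\tag{5}$$

The coordinate of $a-b$ belonging to $e=\chi_I$ or $e=\phi_I$ is
$$\sqrt n\int e\,\Big(\frac{f+f_I}{\sqrt{f_I}}-2\sqrt f\Big)=\sqrt n\int e\,\frac{(f-f_I)^2}{\sqrt{f_I}\,(\sqrt f+\sqrt{f_I})^2}.$$
Its square is at most $R_I$, because $|e|=|I|^{-1/2}1_I$. Each interval indexes at most two coordinates, so
$$|a-b|^2\le2R.\tag{6}$$

**Step 3: bounding $R$.** Since $\sum_{J\subseteq I}|J|^3=\frac43|I|^3$, the Cauchy–Schwarz inequality gives
$$V_I^2\le\frac43|I|^3\sum_{J\subseteq I}\frac{\theta_J^4}{|J|^3}.$$
The intervals of level $k\ge k_0$ thus contribute at most $\frac43n\varepsilon^{-3}4^{-k}S_4(k_0)$ to $R$. Summing over $k$,
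$$R\le\frac{16}{9\varepsilon^3}\frac n{4^{k_0}}S_4(k_0).\tag{7}$$

Combining (4)–(7) proves (1), since $(\frac25+2)\frac{16}9<5$. ∎

## 5. Asymptotic equivalence

Let $\mathcal D_n$, $\mathcal P_n$ and $\mathcal G_n$ be the experiments of observing $n$ independent draws from $f$, the Poisson process, and $Z^*$, respectively. The deficiency $\delta(\mathcal E,\mathcal E')$ is the infimum, over randomizations of $\mathcal E$, of the worst-case total variation error in reproducing $\mathcal E'$. Le Cam's distance $\Delta$ is the larger of the two deficiencies. Recall that $\mathrm{TV}^2\le\mathrm{KL}$.

**Corollary.** Let $\mathcal H$ be a class of densities bounded below by $\varepsilon>0$, such that
$$\sup_{f\in\mathcal H}\big(S_2(k)+S_4(k)\big)\to0\qquad(k\to\infty).\tag{8}$$
Then $\Delta(\mathcal P_n,\mathcal G_n)\to0$ and $\Delta(\mathcal D_n,\mathcal G_n)\to0$ over $\mathcal H$.

By Dini's theorem, (8) holds when $\mathcal H$ is compact in both Besov spaces $B(\frac12,2,2)$ and $B(\frac12,4,4)$. The corollary therefore contains Theorem 1 of [2].

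*Proof.* **Poisson process and white noise.** Extend $W$ and $W^*$ to all levels $k\ge k_0$. The total variation distance between the infinite sequences is the supremum of the distances between their finite sections. Its square is therefore at most the right side of (1).

The sequence $W$ determines all dyadic counts, and hence the Poisson process. The sequence $W^*$ determines $Z^*$ at all dyadic points, and hence the whole path. Both decodings are measurable and do not depend on $f$; extend them by a constant where they are undefined. Applying the second decoding to $W$ and the first to $W^*$ shows that
$$\Delta(\mathcal P_n,\mathcal G_n)\le\sup_{f\in\mathcal H}\mathrm{TV}(W,W^*).$$
Fix $\eta>0$ and, for large $n$, choose $k_0$ with $\eta n\le4^{k_0}<4\eta n$. By (1) and (8), $\limsup_n\Delta(\mathcal P_n,\mathcal G_n)^2\le152\,\eta/\varepsilon$. Now let $\eta\to0$.

**Fixed sample size.** We use the superposition idea of Low and Zhou [6]. Fix $A>0$, put $r=A\sqrt n$, and take $n$ so large that $r\le n/2$. Discarding surplus observations and applying Chebyshev's inequality to the Poisson sample size gives
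$$\delta(\mathcal D_n,\mathcal P_{n-r})\le2/A^2,\qquad\delta(\mathcal P_{n+r},\mathcal D_n)\le2/A^2.$$
As $A$ is arbitrary, it suffices to show that $\delta(\mathcal P_s,\mathcal P_{s+r})\to0$ for $s\in\{n-r,n\}$.

Split a process of intensity $sf$ into two independent processes of intensity $sf/2$. From the counts $N'_I$ of the first, form the histogram
$$\hat f=\sum_{|I|=2^{-k}}\frac{2N'_I}{s|I|}1_I,\qquad 2^k\le\sqrt n<2^{k+1}.$$
Then $E\|\hat f-f\|_2^2\le2^{k+1}/s+S_2(k)\to0$, uniformly over $\mathcal H$. Add to the second process a conditionally independent Poisson process of intensity $r\hat f$.

The relative entropy between Poisson processes of intensities $g$ and $h$ is
$$\int\big(g\log(g/h)-g+h\big)\le\int(g-h)^2/h.$$
By the chain rule, the relative entropy of our pair of processes with respect to an independent pair of intensities $sf/2$ and $(s/2+r)f$ is at most
$$\frac{2r^2}{s\varepsilon}E\|\hat f-f\|_2^2\le\frac{4A^2}\varepsilon E\|\hat f-f\|_2^2\to0.$$
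Superposing the two processes completes the proof. ∎

### Lipschitz and Sobolev classes

Theorem 2 of [2] concerns classes with $\beta$-Hölder constant at most $L$, where $0<\beta\le1$, that are compact in the Sobolev space of order $\alpha$. It assumes $\beta>\frac12$, or $\alpha+\beta\ge1$, or $\alpha\ge\frac34$. We check (8) in each case, following the case distinction of [2].

Let $c_j$ be the Fourier coefficients of $f$. The formula $\theta_I=|I|^{-1/2}\int_{I^-}\big(f(x)-f(x+|I|/2)\big)dx$ gives
$$|\theta_I|\le L|I|^{\beta+1/2},\qquad\sum_{|I|=2^{-k}}\theta_I^2\le2\sum_j|c_j|^2\sin^2(\pi j2^{-k-1}).$$

* If $\beta>\frac12$, the first bound gives (8) by summing geometric series.
* If $\beta\le\frac12$ and $\alpha+\beta\ge1$, put $\rho=1-\beta$, so that $\frac12\le\rho<1$ and $\rho\le\alpha$. Let $T(k)=\sum_{|I|\le2^{-k}}|I|^{-2\rho}\theta_I^2$. The first bound gives $S_2(k)+S_4(k)\le(1+L^2)T(k)$, and the second gives $T(0)\le C_\rho\sum_j|j|^{2\rho}|c_j|^2$. Thus the $T(k)$ are continuous on the Sobolev space and decrease to zero, and Dini's theorem gives (8).
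* If $\alpha\ge\frac34$, the Sobolev embedding allows us to take $\beta=\frac14$, which is the previous case.

## References

1. S. G. Bobkov, An isoperimetric inequality on the discrete cube, and an elementary proof of the isoperimetric inequality in Gauss space. *Ann. Probab.* 25 (1997), 206–214.
2. L. D. Brown, A. V. Carter, M. G. Low and C.-H. Zhang, Equivalence theory for density estimation, Poisson processes and Gaussian white noise with drift. *Ann. Statist.* 32 (2004), 2074–2097. arXiv:math/0503674.
3. A. V. Carter, Deficiency distance between multinomial and multivariate normal experiments. *Ann. Statist.* 30 (2002), 708–730.
4. A. Carter and D. Pollard, Tusnády's inequality revisited. *Ann. Statist.* 32 (2004), 2731–2741. arXiv:math/0508606.
5. S. Chatterjee, A new approach to strong embeddings. *Probab. Theory Related Fields* 152 (2012), 231–264.
6. M. G. Low and H. H. Zhou, A complement to Le Cam's theorem. *Ann. Statist.* 35 (2007), 1146–1165. arXiv:0708.2233.
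7. M. Nussbaum, Asymptotic equivalence of density estimation and Gaussian white noise. *Ann. Statist.* 24 (1996), 2399–2430.
8. F. Ouimet, On the Le Cam distance between Poisson and Gaussian experiments and the asymptotic properties of Szasz estimators. *J. Math. Anal. Appl.* 499 (2021). arXiv:2010.05146.
9. K. Ray and J. Schmidt-Hieber, The Le Cam distance between density estimation, Poisson processes and Gaussian white noise. *Math. Stat. Learn.* 1 (2018), 101–170. arXiv:1608.01824.
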